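\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\Oh{\mathcal{O}}
\newcommand\dist{\operatorname{dist}}
\newcommand\rank{\operatorname{rank}}
\newcommand\inn{\operatorname{int}}
\newcommand\hi{\operatorname{hi}}
\newcommand\lo{\operatorname{lo}}
\newcommand\rmin{r_{\min}}

\title{Multiple-Source Shortest Paths in Unweighted Planar Graphs:\\ The Optimal Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiple-source shortest paths problem asks to preprocess an $n$-vertex planar graph so that the distance from any vertex of a fixed face to any vertex of the graph can be reported quickly. Klein (SODA 2005) achieved $\Oh(\log n)$ query time. For unweighted undirected graphs this time is attainable in linear space, by a result of Eisenstat and Klein (STOC 2013). The known structures with doubly logarithmic query time, however, take $n^{1+\Omega(1)}$ space. We determine the optimal query time for unweighted undirected graphs. We describe a data structure of $\Oh(n)$ words, constructible in polynomial time, that answers queries in $\Oh(\log\log n)$ time, and we prove that $\Omega(\log\log n)$ cell probes are necessary even with $n\operatorname{polylog} n$ words. More generally, the optimal time for $\Oh(nB)$ words is $\Theta(1+\log\log_B n)$, for every $2\le B\le n$. The upper bound combines separators with few connected components and the bounded VC-dimension of distance patterns. The lower bound applies cell sampling at a scale chosen according to the data structure.
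\end{abstract}

\section{Introduction}
\label{sec:intro}

The multiple-source shortest paths (MSSP) structure is a basic tool of algorithms on planar graphs. It is built for a graph with one distinguished face, whose vertices are called \emph{sources}, and it reports the distance from any source to any vertex. It underlies, in particular, the modern exact distance oracles for planar graphs; see~\cite{CGL+,MozesPrigan} for this and for further references. The natural goal for such structures is linear space with constant query time. In this paper we find out exactly how close to this goal one can get when the graph is unweighted and undirected.

Klein~\cite{Klein} showed that, even with edge weights, the shortest-path tree changes only $\Oh(n)$ times as its root moves around the face. Recording the changes persistently gives $\Oh(n\log n)$ space and $\Oh(\log n)$ query time (see also~\cite{CCE,DKPW}). Long and Pettie~\cite{LongPettie} obtained $\Oh(\kappa\log\log n)$ time with $\Oh(\kappa n^{1+1/\kappa})$ space, for any $\kappa\ge1$. For unit weights, Eisenstat and Klein~\cite{EisenstatKlein} list all the changes in linear time, which yields $\Oh(n)$ space and $\Oh(\log n)$ query time (see~\cite[Sect.~1]{MWW}). In this case a query reduces to planar range counting (Lemma~\ref{lem:local} below), so the time can be lowered to $\Oh(\log n/\log\log n)$ using~\cite{JMS}. We are not aware of a better bound in near-linear space. Constant query time was obtained from so-called distance patterns~\cite{LiParter,FMW}, but with polynomially larger space in the worst case. Our result is the following, for machine words of $\Theta(\log n)$ bits.

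\begin{theorem}\label{thm:main}
Let $2\le B\le n$, and consider unweighted undirected plane graphs with $n$ vertices.
\begin{enumerate}
\item[(a)] One can build, deterministically and in polynomial time, an MSSP structure of $\Oh(nB)$ words with worst-case query time $\Oh(1+\log\log_B n)$ on the word-RAM.
\item[(b)] Every MSSP structure of $\Oh(nB)$ words with a deterministic query algorithm makes $\Omega(1+\log\log_B n)$ cell probes in the worst case.
\end{enumerate}
\end{theorem}

Thus, the optimal query time is $\Theta(\log\log n)$ for any space between $\Oh(n)$ and $n\operatorname{polylog} n$, and constant time is possible exactly when $n^{1+\Omega(1)}$ words are available.

For the upper bound we pass through a hierarchy of separators, as distance oracles do~\cite{CGL+}. Our separators are not the smallest possible. For a region of size $r$, the separator has about $r^{2/3}$ vertices but only about $r^{1/3}$ connected components. The first property ensures that the distances inside the separator change rarely as the source moves, and the second that only a few representative vertices have to be followed. The resulting table of changes has size slightly above $r$, and the VC-dimension bound of Li and Parter~\cite{LiParter} compresses it polynomially below $r$. The gain pays for constant-time direct tables on each of $\Oh(\log\log n)$ levels.

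The lower bound has the same form as the predecessor bound of P\u{a}tra\c{s}cu and Thorup~\cite{PatrascuThorup}, but we prove it directly. We construct graphs that carry independent information at many scales. Then we show by cell sampling~\cite{PTW,Larsen} that one probe can serve, on average, only a constant number of these scales.

The plan is as follows. Section~\ref{sec:basic} collects the consequences of planarity that we use. Section~\ref{sec:separator} treats a query whose shortest path meets a given separator, and Section~\ref{sec:hierarchy} reduces a general query to $\Oh(\log\log n)$ such queries. Each of them needs two predecessor searches, which Section~\ref{sec:keys} implements in constant time apiece. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:conclusion} lists what remains open.

\section{Basic Data Structures}
\label{sec:basic}

Fix a connected simple plane graph $G=(V,E)$ with $n$ vertices, where $n$ exceeds a suitable constant. Let $s_0,s_1,\ldots,s_{k-1}$ be the walk around the distinguished face; a vertex may appear in it several times. A query $(i,v)$ asks for $d_i(v)=\dist(s_i,v)$. We write $[p..q]$ for the integers from $p$ to $q$, and $[p..q)$ if $q$ is excluded. Logarithms are binary by default. Whenever a structure is built for a subset of vertices, we translate vertices to local indices with a static dictionary of linear size and constant query time~\cite{FKS}.

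Until Section~\ref{sec:lower} we assume that $G$ is bipartite, so that $k\le 4n$. This is achieved by subdividing every edge, which doubles all distances and increases $n$ by a constant factor. A \emph{step} is a number $\tau\in[0..k{-}2]$. Put
\[
\delta_\tau(v)=d_{\tau+1}(v)-d_\tau(v)\in\{-1,+1\}.
\]
The vector of all values $\delta_\tau(v)$ is the \emph{pattern} of $v$. A \emph{catalog} is a set $C$ of steps, and $\rank_C(i)$ is the number of its elements smaller than $i$. The first three lemmas are essentially known~\cite{Klein,LiParter,MWW}, but their proofs are short.

\begin{lemma}\label{lem:classes}
If $V$ is partitioned into $h$ classes, each inducing a connected subgraph, then there are at most $2h-2$ steps $\tau$ such that $s_\tau$ and $s_{\tau+1}$ belong to different classes.
\end{lemma}
\begin{proof}
Suppose that $i_1<i_2<i_3<i_4$, that $s_{i_1},s_{i_3}$ lie in one class, and that $s_{i_2},s_{i_4}$ lie in another. Join $s_{i_1}$ to $s_{i_3}$ by a path inside their class, and close this path by a curve through the face. The closed curve separates $s_{i_2}$ from $s_{i_4}$ and avoids their class, which is impossible. Hence, after merging equal neighbours, the classes of $s_0,\ldots,s_{k-1}$ form a Davenport--Schinzel sequence of order two. Such a sequence has length at most $2h-1$~\cite{DavenportSchinzel}.
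\end{proof}

\begin{lemma}\label{lem:patterns}
(a) For every edge $uv$, there are at most two steps $\tau$ with $\delta_\tau(u)\ne\delta_\tau(v)$.\\
(b) The patterns have VC-dimension at most three, i.e., on no four steps do they take all $16$ combinations of signs.
\end{lemma}
\begin{proof}
Take any vertices $u,v$ and a number $\theta$. The quantity $\dist(z,u)-\dist(z,v)$ does not decrease when $z$ moves along a shortest path to $v$, and it does not increase when $z$ moves along a shortest path to $u$. So the set where it is at least $\theta$ is connected or empty, and so is the complement. Put $g(i)=d_i(u)-d_i(v)$. By Lemma~\ref{lem:classes}, the truth value of $g(i)\ge\theta$ changes at most twice as $i$ grows. For an edge $uv$ we have $g(i)=\pm1$, which gives~(a).

If (b) fails for steps $\tau_1<\tau_2<\tau_3<\tau_4$, then there are $u,v$ such that $g$ rises at $\tau_1,\tau_3$ and falls at $\tau_2,\tau_4$. Take the maximum of $g$ on $[\tau_1{+}1..\tau_2]$ and the maximum on $[\tau_3{+}1..\tau_4]$, and let $\theta$ be the smaller one. Then $g\ge\theta$ at both maxima. On the other hand, $g<\theta$ at the minimum of $g$ on $[\tau_2{+}1..\tau_3]$, and also at $\tau_1$ or at $\tau_4+1$. This makes three changes, a contradiction.
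\end{proof}

\begin{lemma}\label{lem:local}
For a connected subgraph of $G$ with $m$ vertices, there is a structure of $\Oh(m)$ words that, given $i$ and vertices $u,v$ of the subgraph, returns $d_i(u)-d_i(v)$ in $\Oh(1+\log m)$ time.
\end{lemma}
\begin{proof}
Take a spanning tree of the subgraph with root $o$. Let $\mathrm{in}(u)$ and $\mathrm{out}(u)$ be the times at which a depth-first traversal enters and leaves $u$. For each $u$ with parent $u'$ and each step $\tau$ with $\delta_\tau(u)\ne\delta_\tau(u')$, create a point $(\mathrm{in}(u),\tau)$ of weight $\delta_\tau(u)-\delta_\tau(u')=\pm2$ and a point $(\mathrm{out}(u),\tau)$ of the opposite weight. By Lemma~\ref{lem:patterns}(a), there are $\Oh(m)$ points. Now $d_i(v)-d_i(o)$ equals the stored number $d_0(v)-d_0(o)$ plus the weight of all points $(x,\tau)$ with $x\le\mathrm{in}(v)$ and $\tau<i$. This weight is found by two orthogonal range counting queries, which take logarithmic time in linear space~\cite{Chazelle}.
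\end{proof}

We will apply Lemma~\ref{lem:local} only to subgraphs of polylogarithmic size. On larger scales we rely on Haussler's packing lemma.

\begin{lemma}[see~\cite{Haussler}]\label{lem:packing}
Let $0<\varepsilon\le1$. A subset of $\{-1,+1\}^m$ that has VC-dimension at most three and pairwise Hamming distances greater than $\varepsilon m$ has $\Oh(\varepsilon^{-3})$ elements.
\end{lemma}

\section{Queries at a Separator}
\label{sec:separator}

Suppose that a shortest path from a vertex $x$ to $s_i$ meets a set $Z$. We want to replace $x$ by a representative $y$ of $Z$ and to learn $d_i(x)-d_i(y)$. In this section and the next, the ranks of $i$ in catalogs are regarded as given; they are computed in Section~\ref{sec:keys}. We begin by compressing partial sums of patterns.

\begin{lemma}\label{lem:sums}
Let $M$ be a catalog of size $m$ and let $X$ be a non-empty set of vertices. Put $H_i(x)=\sum_{\tau\in M,\,\tau<i}\delta_\tau(x)$. There is a structure of $\Oh((m+1)|X|^{6/7}+|X|)$ words that, given $x\in X$ and $\rank_M(i)$, returns $H_i(x)$ in $\Oh(1)$ time.
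\end{lemma}
\begin{proof}
Restrict all patterns to $M$ and put $g=\lceil|X|^{1/7}\rceil$. Greedily choose a maximal set of \emph{leaders} in $X$ whose patterns are at pairwise Hamming distances greater than $m/g^2$. By Lemmas~\ref{lem:patterns}(b) and~\ref{lem:packing}, there are $\Oh(g^6)$ leaders. For each of them we store all $m+1$ partial sums.

Every $x\in X$ has a leader $y$ within Hamming distance $m/g^2$. Viewed as a function of $\rank_M(i)\in[0..m]$, the difference $H_i(x)-H_i(y)$ changes at most $m/g^2$ times. Cut $[0..m]$ into blocks of length $g$. For a block on which the difference is constant, store its value. For any other block, store a pointer to an array of its $g$ values. This takes $\Oh(1+m/g)$ words for each $x$.
\end{proof}

Let $Z$ be a non-empty set of vertices such that $G[Z]$ has $q$ connected components. Choose a \emph{center} in each component. For every vertex $x$, fix a shortest-path tree rooted at $x$, and denote its path from $x$ to $s_i$ by $\pi(x,i)$.

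\begin{lemma}\label{lem:jump}
Let $X$ be a set of vertices that contains all centers. There is a structure of $\Oh(q|X|+|Z|\,|X|^{6/7})$ words, with $|X|+1$ catalogs of total size $\Oh(q|X|+|Z|)$, that supports the following query. Given $x\in X$ and $i$ such that $\pi(x,i)$ meets $Z$, return the center $y$ of the component containing the last vertex of $Z$ on $\pi(x,i)$, together with $d_i(x)-d_i(y)$. The query takes $\Oh(1)$ time and uses the ranks of $i$ in two catalogs.
\end{lemma}
\begin{proof}
Let $M$ consist of the steps $\tau$ such that $\delta_\tau$ is not constant on some component of $G[Z]$. Lemma~\ref{lem:patterns}(a), applied to a spanning forest of $G[Z]$, gives $|M|\le2|Z|$. We build the structure of Lemma~\ref{lem:sums} for $M$ and $X$.

Fix $x\in X$. Label each vertex $u$ by the component that contains the last vertex of $Z$ on the tree path from $x$ to $u$, or by $\bot$ if the path avoids $Z$. The vertices labelled $\bot$, if any, form a subtree. The vertices labelled by a component $D$ include $D$, and each of them is joined to $D$ by a tree path whose vertices all have this label. Thus every label class is connected. By Lemma~\ref{lem:classes}, the label of $s_i$ changes at no more than $2q$ steps. These steps form the catalog of $x$, and they cut $[0..k)$ into \emph{runs} of equal labels.

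Consider a run with label $D\ne\bot$ and let $y$ be the center of $D$. We claim that
\begin{equation}\label{eq:run}
d_i(x)-d_i(y)-H_i(x)+H_i(y)
\end{equation}
is constant on the run. Let $\tau$ and $\tau+1$ both belong to it. If $\tau\in M$, then $d$ and $H$ have the same increments at $\tau$, so~\eqref{eq:run} does not change. If $\tau\notin M$, then $H$ does not change, and it suffices to show that $\delta_\tau(x)=\delta_\tau(y)$. Choose $z\in D$ on $\pi(x,\tau)$ and $z'\in D$ on $\pi(x,\tau+1)$. Then
\[
d_{\tau+1}(x)\le d_{\tau+1}(z)+\dist(z,x)=d_\tau(x)+\delta_\tau(z),
\]
and, in the same way, $d_\tau(x)\le d_{\tau+1}(x)-\delta_\tau(z')$. So $\delta_\tau(z')\le\delta_\tau(x)\le\delta_\tau(z)$. Both bounds equal $\delta_\tau(y)$ because $\tau\notin M$.

For each such run we store $y$ and the constant~\eqref{eq:run}. A query finds its run from the rank of $i$ in the catalog of $x$, and obtains $H_i(x)$ and $H_i(y)$ from Lemma~\ref{lem:sums}.
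\end{proof}

If $|Z|$ is about $r^{2/3}$ while $q$ and $|X|$ are about $r^{1/3}$, then this structure has size about $r^{20/21}$. Our next task is to provide separators of this shape for regions of size $r$.

\section{Reduction to Separators}
\label{sec:hierarchy}

We draw the vertices as horizontal segments in a grid, so that the regions can be taken to be rectangles. The construction combines breadth-first layers with root paths, as in~\cite{LiptonTarjan,Baker}.

\begin{lemma}\label{lem:layout}
There is $\lambda=\Oh(\log n)$ such that, for any integer $\rho\ge2$, one can assign to each vertex a row from $[1..\rho]$ and an interval of columns with the following properties.
\begin{enumerate}
\item At most $2n/\rho$ vertices lie in the rows $1$ and $\rho$.
\item If $u$ lies in neither of these rows, then every neighbour of $u$ shares a column with $u$ and lies in the same row or an adjacent one.
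\item The vertices that meet a given column within a given interval of rows form a union of at most $\lambda$ paths of $G$, each with at most one vertex per row.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a breadth-first search tree. A planar graph has a tree decomposition with $\Oh(n)$ nodes in which every bag is a union of three paths to the root of this tree~\cite{RobertsonSeymour,Eppstein}. A tree with $\Oh(n)$ nodes has a path decomposition with bags of size $\Oh(\log n)$~\cite{KorachSolel}. Composing the two, we get a path decomposition of $G$ whose bags are unions of at most $\lambda=\Oh(\log n)$ root paths.

Give a vertex of depth $h$ the row $1+((h+o)\bmod\rho)$, for an offset $o\in[0..\rho)$. Each vertex gets the row $1$ or $\rho$ for only two offsets, so some offset satisfies the first property. Group the vertices into slabs according to $\lfloor(h+o)/\rho\rfloor$. Each slab receives its own copy of the path decomposition, with one column per bag, and the copies are placed side by side. A vertex occupies the columns of its slab whose bags contain it. The other two properties follow.
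\end{proof}

For a rectangle $R$ of the grid, let $V(R)$ be the set of vertices whose segments meet $R$. Its \emph{boundary} $\partial R$ consists of those that meet the first or last row or the first or last column of $R$. Put $\inn R=V(R)\setminus\partial R$. The segment of a vertex of $\inn R$ lies strictly inside $R$. This has three consequences.
\begin{enumerate}
\item[(R1)] All neighbours of a vertex of $\inn R$ belong to $V(R)$, by the second property in Lemma~\ref{lem:layout}. Hence, on a path that starts in $V(R)$, the first vertex outside $\inn R$ belongs to $\partial R$.
\item[(R2)] If $R'\subseteq R$, then $V(R')\subseteq V(R)$ and $\inn R'\subseteq\inn R$.
\item[(R3)] If $R$ and $R'$ are disjoint, then so are $\inn R$ and $V(R')$.
\end{enumerate}

\subparagraph{The hierarchy.}
Put $r_0=2n$, $r_{j+1}=r_j^{0.99}$, and $\rho_j=\lceil r_j^{2/3}\rceil$. Let $\rmin$ be a parameter with $\log^\gamma n\le\rmin\le\sqrt n$, where $\gamma$ is a constant. Let $J$ be the largest index with $r_J\ge\rmin$. Then
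\[
1\le J=\Oh(\log\log_{\rmin}n)\qquad\text{and}\qquad r_J<\rmin^{100/99}.
\]
Since $J\le\log_{100/99}\log(2n)$, the number $J\cdot20^J$ is bounded by a power of $\log n$ that does not depend on $\gamma$. We choose $\gamma$ so large that
\begin{equation}\label{eq:slack}
\lambda\le\rmin^{0.01}\qquad\text{and}\qquad J\cdot20^J\le\rmin^{0.01}.
\end{equation}
Apply Lemma~\ref{lem:layout} with $\rho=\rho_0$. A rectangle \emph{owns} the vertices whose segments have their left end in it. Its \emph{$j$-weight} is the number of owned vertices plus $\rho_j$ times the number of owned vertices in its first and last rows.

\begin{lemma}\label{lem:hierarchy}
There is a tree of rectangles, with all leaves at depth $J$, whose root is the whole grid and in which each inner node is partitioned by its children. A rectangle of depth $j$ has at most $\rho_j$ rows, has $j$-weight at most $2r_j$, and has at most $10r_j/r_{j+1}$ children.
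\end{lemma}
\begin{proof}
The root has $0$-weight at most $3n\le2r_0$. Consider a rectangle $R$ of depth $j<J$ that owns $m$ vertices. Cut it into horizontal bands after every $\rho_{j+1}$ rows. For the best offset of the cuts, at most $2m/\rho_{j+1}$ owned vertices lie in the rows next to a cut. There are at most $\rho_j/\rho_{j+1}+2\le4r_j/r_{j+1}$ bands. Their total $(j{+}1)$-weight is at most $3m$ plus the contribution of the first and last rows of $R$. This is at most three times the $j$-weight of $R$, and so at most $6r_j$.

A single column of a band has $(j{+}1)$-weight at most $3\lambda\rho_{j+1}\le r_{j+1}$. Scan each band from left to right, and close the current child as soon as its weight reaches $r_{j+1}$ or the band ends. Every child then has weight at most $2r_{j+1}$, and there are at most $6r_j/r_{j+1}+4r_j/r_{j+1}$ children.
\end{proof}

There are therefore $\Oh(10^jn/r_j)$ rectangles of depth $j$. Let $R$ be one of them, with $j\ge1$. A vertex of $V(R)$ that is not owned by $R$ meets the first column of $R$. It follows that $|V(R)|\le2r_j+\lambda\rho_j\le3r_j<n$. It also follows that $\partial R$ is a union of at most $2\lambda$ paths, each with at most $\rho_j$ vertices, and of at most $2r_j/\rho_j$ single vertices. So $G[\partial R]$ has $\Oh(r_j^{1/3})$ components and $\Oh(\lambda r_j^{2/3})$ vertices. We choose a center in each component and call these the centers of $R$. Every component of $G[V(R)]$ contains a center: otherwise it would avoid $\partial R$ and, by (R1), be the whole of $G$.

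For each non-root rectangle $R$ with $V(R)\ne\emptyset$, we build the structure of Lemma~\ref{lem:jump} with $Z=\partial R$. The set $X$ consists of the centers of $R$, of its children, of its siblings, and of its parent (unless the parent is the root). At depth $j$ we have
\[
|X|=\Oh(r_{j-1}^{0.01}r_j^{1/3}+r_{j-1}^{1/3})=\Oh(r_j^{0.35}).
\]
So the structure takes $\Oh(r_j^{0.69}+\lambda r_j^{2/3+0.3})=\Oh(r_j^{0.98})$ words, and its $\Oh(r_j^{0.35})$ catalogs have total size $\Oh(r_j^{0.69})$. Summing over all rectangles and using~\eqref{eq:slack}, we get $\Oh(J\cdot10^Jn\,\rmin^{-0.02})=o(n)$ words.

For each leaf $R$, we build the structure of Lemma~\ref{lem:local} on every component of $G[V(R)]$. The sets $V(R)$ of the leaves have total size $n+\Oh(10^Jn\lambda\rho_J/r_J)=\Oh(n)$. Finally, every vertex stores the leaf $R$ that owns it and a center of $R$ from its own component of $G[V(R)]$.

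\subparagraph{The query.}
Given $(i,v)$, let $P_0\supseteq\cdots\supseteq P_J$ be the rectangles that own $v$, and let $Q_0\supseteq\cdots\supseteq Q_J$ be those that own $s_i$. Let $x$ be the center of $P_J$ stored with $v$. We compute $d_i(v)-d_i(x)$ by Lemma~\ref{lem:local}. If the leaves $P_J$ and $Q_J$ differ, let $m$ be the first depth at which $P_m$ and $Q_m$ differ, and consider the sequence
\[
P_{J-1},P_{J-2},\ldots,P_m,\ Q_m,Q_{m+1},\ldots,Q_J,
\]
whose first part is empty if $m=J$. If $P_J=Q_J$, the sequence consists of $Q_J$ alone. For each $R$ in the sequence, we query the structure of $R$ with $x$ and $i$, record $d_i(x)-d_i(y)$, and replace $x$ by the returned center $y$.

Let us check that these queries are legal. The current $x$ is always a center of a child, a sibling, or the parent of $R$, or of $R$ itself, so it belongs to $X$. By (R1), the path $\pi(x,i)$ meets $\partial R$ provided that one of its ends is in $V(R)$ and the other is outside $\inn R$.
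\begin{itemize}
\item If $R=P_j$ with $m\le j<J$, then $x\in V(P_j)$ by (R2), and $s_i\notin\inn P_j$ by (R3).
\item If $R=Q_j$, then $s_i\in V(Q_j)$. The vertex $x$ lies in $V(P_m)$, in $\partial Q_{j-1}$, or in $\partial Q_j$. Hence $x\notin\inn Q_j$, by (R3), by (R2), or by definition, respectively.
\end{itemize}

Consider the last query, which is made at $Q_J$. Walking along $\pi(x,i)$ backwards from $s_i$, we stay in $V(Q_J)$ up to the first vertex of $\partial Q_J$, by (R1). The returned center $y$ lies in the same component of $G[\partial Q_J]$ as this vertex. So $y$ and $s_i$ are in one component of $G[V(Q_J)]$, and Lemma~\ref{lem:local} gives $d_i(y)-d_i(s_i)=d_i(y)$. The computed differences add up to $d_i(v)$.

In summary, a query takes $\Oh(J+\log r_J)$ time and needs $\Oh(J)$ ranks of $i$. All the catalogs involved belong to rectangles on two root--leaf paths.

\section{Reduction to Short Keys}
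\label{sec:keys}

Computing each rank by a separate predecessor search would cost $\Oh((\log\log n)^2)$ time in total. The degrees in our tree are too large for fractional cascading~\cite{ChazelleGuibas}. Instead, we shorten the key $i$ on the way down the tree, performing one step of the van Emde Boas search~\cite{vanEmdeBoas} per level. The step has two possible outcomes, and we can afford to prepare for both.

\begin{lemma}\label{lem:keys}
With $o(n)$ additional words, one can process a number $i$ and a root--leaf path in $\Oh(J)$ time so that, afterwards, the rank of $i$ in any catalog on the path is available in $\Oh(1)$ time.
\end{lemma}
\begin{proof}
For a rectangle $R$ of depth $j$, let $\mathcal K(R)$ be the union of the catalogs of $R$ and of its descendants. The catalogs of a rectangle of depth $j'$ have size $\Oh(r_{j'})$ in total, and $R$ has at most $10^{j'-j}r_j/r_{j'}$ descendants of this depth. Hence $|\mathcal K(R)|=\Oh(J\cdot10^Jr_j)$, which is at most $r_j^2$.

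An \emph{encoding} for $R$ is a map $\varphi$ from $\mathcal K(R)$ to the non-negative integers below $r_j^6$. An integer $i'$ from the same range \emph{represents} $i$ under $\varphi$ if, for all $\tau\in\mathcal K(R)$, we have $\tau<i$ exactly when $\varphi(\tau)<i'$. The root has one encoding, the identity, under which $i$ represents itself.

Let $R$ have depth $j\ge1$ and let $\varphi$ be an encoding for its parent. Let $b$ be the least power of two not below $r_{j-1}^3$. Write every $z<r_{j-1}^6$ as $b\cdot\hi(z)+\lo(z)$, with both parts in $[0..b)$. Put $A=\{\hi(\varphi(\tau)):\tau\in\mathcal K(R)\}$, and store a dictionary that maps each element of $A$ to its rank in $A$. We derive two encodings for $R$:
\[
\varphi_0(\tau)=\hi(\varphi(\tau)),\qquad
\varphi_1(\tau)=b\cdot\rank_A(\hi(\varphi(\tau)))+\lo(\varphi(\tau)).
\]
Their values are below $b\,r_j^2\le2r_j^{5.04}\le r_j^6$. Suppose that $i'$ represents $i$ under $\varphi$. If $\hi(i')\notin A$, then the high parts decide all comparisons with $i'$, so $\hi(i')$ represents $i$ under $\varphi_0$. If $\hi(i')\in A$, then $b\cdot\rank_A(\hi(i'))+\lo(i')$ represents $i$ under $\varphi_1$. Thus, $R$ has $2^j$ encodings, and in $\Oh(1)$ time per level we obtain one of them together with a representative of $i$.

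For each catalog $C$ of $R$ and each encoding $\varphi$ for $R$, store the multiset $\varphi(C)$ in a trie of depth $24$. Its fan-out is the least power of two not below $r_j^{1/4}$. Every node has an array indexed by the next digit. An entry holds a pointer to the child, if there is one, and the number of elements smaller than all keys with the corresponding prefix. Descending with the representative of $i$, we read $\rank_C(i)$ from the last entry reached. The trie takes $\Oh((|C|+1)r_j^{1/4})$ words.

The tries of $R$ occupy $\Oh(2^jr_j^{0.94})$ words, which sums to $o(n)$ by~\eqref{eq:slack}. The number of rectangles and the total size of all catalogs are both $\Oh(n\,\rmin^{-0.3})$. Each of them is counted at most $J\cdot2^J$ times in the dictionaries, which therefore also take $o(n)$ words.
\end{proof}

With $\rmin=\log^\gamma n$, we obtain $\Oh(n)$ words and $\Oh(\log\log n)$ query time. This proves Theorem~\ref{thm:main}(a) for $B\le\log^{2\gamma}n$, since in this range $\log\log_Bn=\Theta(\log\log n)$.

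For larger $B$, put $\rmin=\sqrt B$ and replace Lemma~\ref{lem:local} in each leaf $R$ by a table. Take a rooted spanning forest of $G[V(R)]$. The steps $\tau$ at which $\delta_\tau$ differs across some forest edge form a new catalog of $R$, of size at most $6r_J$. For $u\in V(R)$ in a tree with root $o$, the difference $d_i(u)-d_i(o)$ depends only on the rank of $i$ in this catalog. We tabulate these differences in $\Oh(r_J^2)$ words. The construction in Lemma~\ref{lem:keys} remains valid with the new catalogs. The tables and the additional tries take $\Oh(20^Jnr_J)$ words, and the dictionaries now take $\Oh(J\cdot20^Jn)$ words. By~\eqref{eq:slack}, the total is $\Oh(n\,\rmin^{1.03})=\Oh(nB)$. The query time is $\Oh(J)=\Oh(1+\log\log_Bn)$.

All the objects above can be computed deterministically in polynomial time from the embedding and the distance matrix of $G$. This completes the proof of Theorem~\ref{thm:main}(a).

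\section{The Lower Bound}
\label{sec:lower}

Consider a structure with $S\ge n$ cells of $w\ge\log S$ bits whose query algorithm probes at most $t$ cells. Put $a=\log(Sw/n)$, so that $w\le2^a$. We are going to prove that
\begin{equation}\label{eq:lower}
t=\Omega\Bigl(\log\frac{\log n}{a}\Bigr).
\end{equation}
We may assume that $t\le w$, since otherwise there is nothing to prove.

\subparagraph{The graphs.}
We use the graphs of rhombic tilings (see, e.g.,~\cite{Elnitsky}). Call the numbers in $[1..N]$ \emph{wires}. An \emph{inversion} of a linear order of the wires is a pair in which the larger wire comes first. We identify a prefix of an order with its set of wires.

\begin{lemma}\label{lem:tiling}
Consider a sequence of orders of the wires in which every inversion of an order is also an inversion of the next one. There is a connected plane graph with at most $N+1+\binom N2$ vertices, all of them sets of wires, with the following properties. Every prefix of every order in the sequence is a vertex. The sets $[1..h]$, for $h\in[0..N]$, form a path on the outer face. For every vertex $Y$, the distance from $[1..h]$ to $Y$ is the size of the symmetric difference $[1..h]\mathbin{\triangle}Y$.
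\end{lemma}
\begin{proof}
Start with the increasing order, and draw the path of its prefixes vertically. We transform the current order into each order of the sequence in turn. As long as it differs from the target, it has two adjacent wires $e,e'$, in this order, that the target orders oppositely. Every current inversion is an inversion of the target, so $e<e'$. Swap $e$ and $e'$, which preserves this invariant. If $X$ is the prefix preceding them, add the vertex $Y=X\cup\{e'\}$ and join it to $X$ and to $X\cup\{e,e'\}$. We draw $Y$ to the right of the path of the current prefixes, so the drawing stays plane and the initial path stays on the outer face. Each pair of wires is swapped at most once.

Every edge changes one element, so distances are at least the sizes of the symmetric differences. The converse is clear on the initial path. It extends to $Y$ by induction, because one neighbour of $Y$ has a smaller symmetric difference with $[1..h]$. This neighbour is $X$ if $e'>h$. Otherwise $e<e'\le h$, and it is $X\cup\{e,e'\}$.
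\end{proof}

Let $L$ be the largest integer with $2\cdot16^L\le n$, and put $K=2^L$ and $U=4^L$. Note that $n<32U^2$. A \emph{class} is a number $c\in[1..K)$. It has \emph{level} $\ell\in[1..L]$ if it is an odd multiple of $2^{L-\ell}$, and then we put $W_c=4^\ell$. There are $2^{\ell-1}$ classes of level $\ell$, so $\sum_c1/W_c<1/2$. The wires are the pairs $(c,p)$ with $p\in[0..2U/W_c)$, numbered lexicographically. There are fewer than $U$ of them.

The \emph{input} is an arbitrary family of bits $\beta(c,p,z)$, one for each wire $(c,p)$ and each integer $0\le z<U/W_c^2$. The level of a bit is the level of its class. For $x\in[0..U)$, put
\[
f_c(x)=W_c\lfloor x/W_c^2\rfloor,\qquad \sigma_c(x)=f_c(x)+2\sum_{c'<c}f_{c'}(x).
\]
Observe that $0\le\sigma_c(x)\le x$. The \emph{height} of the wire $(c,p)$ at time $x$ is
\[
W_c\bigl(p+\beta(c,p,\lfloor x/W_c^2\rfloor)\bigr)-\sigma_c(x).
\]
The order at time $x$ sorts the wires by increasing height, breaking ties by their numbers.

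These orders satisfy the hypothesis of Lemma~\ref{lem:tiling}. Two wires of one class are never inverted. For $c<c'$, the difference $\sigma_{c'}-\sigma_c$ equals $f_c+f_{c'}$ plus a non-decreasing function. Moreover, the bit used by a wire of class $c$ can change only when $f_c$ grows by $W_c$, and likewise for $c'$. So the height of a wire of class $c$ minus the height of a wire of class $c'$ never decreases, and inversions persist.

Take the graph given by Lemma~\ref{lem:tiling}. A \emph{terminal} is a pair $v=(x,y)\in[0..U)^2$. The set $Y_v$ of wires with height at most $y$ at time $x$ is a vertex of the graph, and we attach to it a leaf named $v$. This makes at most $2U^2$ vertices, and we add further leaves to reach exactly $n$. All leaves are drawn to the right of the initial path, and the walk around the outer face begins along its left side. For $i\in[0..K)$, the source $I_i$ is the set of all wires whose class is at most $i$. The names of the terminals and the positions of these sources do not depend on the input. From now on we consider only the queries $(I_i,v)$.

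For a terminal $v=(x,y)$ and a class $c$, put
\[
p=\lfloor(y+\sigma_c(x))/W_c\rfloor<2U/W_c,\qquad \beta_c(v)=\beta(c,p,\lfloor x/W_c^2\rfloor).
\]
We say that $v$ \emph{sees} this bit. Which bits a terminal sees does not depend on the input. A bit of level $\ell$ is seen by at most $W_c^2\cdot W_c=64^\ell$ terminals. The set $Y_v$ contains exactly $p+1-\beta_c(v)$ wires of class $c$. As $\dist(I_i,v)=1+|I_i\mathbin{\triangle}Y_v|$, we obtain, for $i<i'$,
\begin{equation}\label{eq:difference}
\dist(I_{i'},v)-\dist(I_i,v)=F(i,i',v)+2\sum_{i<c\le i'}\beta_c(v),
\end{equation}
where $F$ does not depend on the input.

\subparagraph{The scales.}
A \emph{scale} is a power of two $T$ with $8a\le T\le L$. Since $n$ is large, $T\ge24$. Fix an input and a terminal $v$. The \emph{frequency} of a cell is the fraction of the $K$ queries $(I_i,v)$ that probe it. At scale $T$, the cell is \emph{frequent} for $v$ if its frequency is at least $2^{-T/2}$, and \emph{rare} otherwise. At most $t\,2^{T/2}$ cells are frequent for $v$. A query is \emph{good} at scale $T$ if, for every $g\ge1$, it probes fewer than $g$ rare cells of frequency at least $2^{-16gT}$. Otherwise it is \emph{bad}.

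\begin{lemma}\label{lem:scales}
For any input, each query is bad at no more than $5t$ scales.
\end{lemma}
\begin{proof}
Take the smallest bad scale $T$. For some $g\ge1$, the query probes $g$ cells with frequencies in $[2^{-16gT},2^{-T/2})$. Charge to these cells all scales $T'$ with $T\le T'<32gT$. There are at most $5+\lceil\log g\rceil\le5g$ of them. At every larger scale these $g$ cells are frequent, so we can repeat the argument without using them again.
\end{proof}

At scale $T$, divide $[0..K)$ into $2^T$ equal intervals, called \emph{buckets}. A pair of a terminal and a bucket is \emph{good} if at least half of its queries are good. A set of cells \emph{resolves} the pair if it contains all the rare cells probed by at least one of its queries. The next proof is a second-moment argument of the kind used for spread set families~\cite{ALWZ}.

\begin{lemma}\label{lem:sample}
Sample each cell independently with probability $\varepsilon=2^{-8T}$. Any given good pair is resolved with probability at least $31/32$.
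\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of indices $i$ of the good queries of the pair, so $|\Gamma|\ge K/2^{T+1}$. Let $A_i$ be the set of rare cells probed by the query with index $i$. Let $\xi$ be the sum of $\varepsilon^{-|A_i|}$ over those $i\in\Gamma$ for which all of $A_i$ is sampled. Then
\[
\operatorname{E}\xi=|\Gamma|,\qquad
\operatorname{Var}\xi=\sum_{i,i'\in\Gamma}\bigl(\varepsilon^{-|A_i\cap A_{i'}|}-1\bigr).
\]
Fix $i\in\Gamma$ and $g\ge1$. If $|A_i\cap A_{i'}|=g$, then the intersection contains a cell of frequency below $2^{-16gT}$, because the query with index $i$ is good. So there are at most $tK2^{-16gT}$ such indices $i'$. Consequently,
\[
\operatorname{Var}\xi\le|\Gamma|\,tK\sum_{g\ge1}2^{-8gT}\le2|\Gamma|\,tK\,2^{-8T}.
\]
By Chebyshev's inequality and $t\le w\le2^T$, we get $\Pr[\xi=0]\le4t\,2^{-7T}\le1/32$.
\end{proof}

\subparagraph{The encoding.}
Suppose that there are at least $640t$ scales. We derive a contradiction by compressing the input.

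By Lemma~\ref{lem:scales}, there is a scale $T$ at which a random query is bad for a random input with probability at most $1/128$. Call an input \emph{nice} if at most $1/64$ of its queries are bad at this scale. At least half of the inputs are nice. Let $D$ be the number of bits of level $T$. We can fix the bits of all other levels so that at least $2^{D-1}$ assignments to these $D$ bits give nice inputs.

Consider such an input. At most $1/32$ of the terminal--bucket pairs are not good. So the sample of Lemma~\ref{lem:sample} leaves, in expectation, at most $1/16$ of the pairs unresolved. By two applications of Markov's inequality, some set $\Sigma$ of at most $2\varepsilon S$ cells leaves at most $1/8$ of the pairs unresolved.

Group the buckets into $2^{T-1}$ \emph{couples}: the first with the second, the third with the fourth, and so on. Call a terminal \emph{useful} if, for at least $2^{T-2}$ couples, both buckets are resolved for it. At most $1/4$ of all terminal--couple pairs have an unresolved bucket, so at least $U^2/2$ terminals are useful. A terminal sees $2^{T-1}$ bits of level $T$, and each of them is seen by at most $64^T$ terminals. Hence we can greedily choose
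\[
\mu=\lceil U^2\,2^{-7T}\rceil
\]
useful terminals such that no two of them see a common bit of level $T$.

The code begins with the names of the chosen terminals. It then lists the addresses and contents of the cells of $\Sigma$ and of all cells that are frequent for some chosen terminal. Since $S\le2^an<32\cdot2^aU^2$, we have $|\Sigma|\le64\cdot2^{a-T}\mu\le\mu$. We pad the list, by repetitions, to exactly $\mu(t\,2^{T/2}+1)$ cells. Using $t\le w\le2^a\le2^{T/8}$, we see that this part of the code has a fixed length of at most
\[
\mu w+2w\mu(t\,2^{T/2}+1)\le5\mu wt\,2^{T/2}\le5\mu\,2^{3T/4}\le\mu\,2^{T-3}\quad\text{bits}.
\]

For each chosen terminal $v$, the decoder simulates all $K$ queries and abandons those that probe an unlisted cell. It obtains at least one correct answer in every resolved bucket. It takes the first $2^{T-2}$ couples in which it has answers for both buckets. If $i<i'$ come from the two buckets of a couple, then the range $i<c\le i'$ contains exactly one class of level $T$, namely the first element of the second bucket. The bits of the other levels are fixed, so~\eqref{eq:difference} reveals the bit of this class seen by $v$. In total, the decoder learns $\mu\,2^{T-2}$ distinct bits of level $T$. The encoder knows which bits these are and appends all the others, in a fixed order.

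We have thus encoded at least $2^{D-1}$ different assignments by strings of one length, which is at most $D-\mu\,2^{T-3}\le D-2$. This is impossible, so there are fewer than $640t$ scales. There are at least $\log(L/8a)-1$ scales and $L=\Theta(\log n)$. Together with the trivial bound $t\ge1$, this gives~\eqref{eq:lower}.

For $S=\Oh(nB)$ and $w=\Theta(\log n)$, we have $a=\Oh(\log B+\log\log n)$. If $B\ge\log n$, then~\eqref{eq:lower} gives $t=\Omega(\log\log_Bn)$. If $B<\log n$, it gives $t=\Omega(\log\log n)$, which is at least as strong. This proves Theorem~\ref{thm:main}(b).

\section{Concluding Remarks}
\label{sec:conclusion}

Theorem~\ref{thm:main} settles the trade-off between space and query time, but not the construction time. We have only shown that it is polynomial, whereas the algorithm of~\cite{EisenstatKlein} runs in linear time. Can the optimal query time be reached after linear preprocessing? The constants in our hierarchy are also very large, and we made no attempt to reduce them. The lower bound assumes that every answer is correct, and we have not extended it to queries with bounded error.

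Our structure reports distances only. The oracles of~\cite{CGL+,MozesPrigan} also ask MSSP structures about ancestors and branchings in shortest-path trees, and it would be useful to support such queries in the same time. A more ambitious question is whether, in an unweighted planar graph, the distance between two arbitrary vertices can be reported in $(\log\log n)^{\Oh(1)}$ time from near-linear space.

\end{document}
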